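\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Adding a vertex of arbitrary degree\\ to a triangle-free planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borodin, Kostochka, Lidick\'y and Yancey proved that a triangle-free planar graph stays 3-colorable when a vertex of degree at most four is added to it. We extend this to all degrees: if the new vertex has degree $d\ge2$, then deleting at most $\lfloor (d-2)/3\rfloor$ of its edges leaves a 3-colorable graph. The bound is best possible for every $d$, and it also implies the Steinberg--Tovey Theorem on independent sets. For $d=5$ we determine exactly when an edge has to be deleted. In particular, a triangle-free graph that becomes planar after deleting a vertex of degree at most five is 3-colorable. This fails for degree six.
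\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{coloring} is a proper vertex coloring with the colors $0,1,2$. A graph is \emph{4-critical} if it has no coloring while all its proper subgraphs have one. The \emph{potential} of a graph $F$ is $\rho(F)=5|V(F)|-3|E(F)|$.

An \emph{Ore composition} of disjoint graphs $F_1$ and $F_2$ is formed by deleting an edge $pq$ from $F_1$, deleting a vertex $r$ from $F_2$, and joining each former neighbor of $r$ to exactly one of $p$ and $q$, using both. The \emph{4-Ore graphs} are those built from copies of $K_4$ by Ore compositions. Kostochka and Yancey showed that they are the sparsest 4-critical graphs.

\begin{theorem}[\cite{KY1,KY2}]\label{thm-ky}
Every 4-critical graph $F$ has $\rho(F)\le2$, with equality exactly when $F$ is 4-Ore.
\end{theorem}

Gr\"otzsch~\cite{Gr} proved that triangle-free planar graphs are 3-colorable. Jensen and Thomassen~\cite{JT} showed that a vertex with three arbitrary neighbors may be added. Using the inequality in Theorem~\ref{thm-ky}, Borodin, Kostochka, Lidick\'y and Yancey raised three to four.

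\begin{theorem}[\cite{BKLY}]\label{thm-four}
If a graph $H$ has a vertex $v$ of degree at most 4 such that $H-v$ is planar and triangle-free, then $H$ is 3-colorable.
\end{theorem}

Equivalently, any four vertices of a triangle-free planar graph avoid the color $0$ in some coloring. La, Lu\v zar and \v Storgel~\cite{LLS} later studied such questions for planar graphs with one triangle.

The wheel $W_5$ with five spokes shows that Theorem~\ref{thm-four} fails for degree 5. For larger degrees one can ask how many edges have to be deleted. Our main result gives the exact answer, and Theorem~\ref{thm-four} is its case $d=4$.

\begin{theorem}\label{thm-main}
Let $v$ be a vertex of degree $d\ge2$ in a graph $H$ such that $H-v$ is planar and triangle-free. Then $H$ can be made 3-colorable by deleting at most $\lfloor (d-2)/3\rfloor$ edges incident with $v$.
\end{theorem}

Gr\"otzsch's Theorem alone gives $\lfloor d/3\rfloor$. The bound in Theorem~\ref{thm-main} is attained for every $d$, even if edges not incident with $v$ may be deleted as well. We prove it in a weighted form.

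\begin{theorem}\label{thm-weight}
Let the vertices of a triangle-free planar graph have nonnegative integer weights with sum $W\ge2$. Then in some coloring one of the three color classes has weight at most $(W-2)/3$.
\end{theorem}

Theorem~\ref{thm-main} follows by giving weight 1 to the neighbors of $v$ and weight 0 to the other vertices. If instead all $n$ vertices have weight 1, then the two remaining classes cover at least $(2n+2)/3$ vertices. So Theorem~\ref{thm-weight} also strengthens the theorem of Steinberg and Tovey~\cite{ST} that a triangle-free planar graph has an independent set of size at least $(n+1)/3$.

For $d=5$, Theorem~\ref{thm-main} deletes at most one edge. We describe all graphs in which this deletion is needed.

\begin{theorem}\label{thm-five}
Let $v$ be a vertex of degree 5 in a graph $H$ such that $G=H-v$ is a triangle-free plane graph. Then $H$ is not 3-colorable if and only if $G$ has a subgraph $Q$ with the following properties.
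\begin{itemize}
\item[(i)] Two faces $f_1,f_2$ of $Q$ are bounded by 5-cycles, and all others by 4-cycles.
\item[(ii)] $Q$ contains 5-cycles $a_0a_1a_2a_3a_4$ and $b_0b_1b_2b_3b_4$, possibly equal, each with $f_1$ in the region on its left, such that $a_0=b_0$ and $N(v)=\{a_0,a_1,a_3,b_2,b_4\}$.
\end{itemize}
\end{theorem}

In this situation $va_0a_1$ and $va_0b_4$ are triangles, which gives the first corollary.

\begin{corollary}\label{cor-five}
If a graph $H$ has a vertex $v$ of degree at most 5 that lies in at most one triangle, and $H-v$ is planar and triangle-free, then $H$ is 3-colorable.
\end{corollary}

\begin{corollary}\label{cor-star}
In a triangle-free planar graph, any four vertices with a common neighbor have the same color in some coloring.
\end{corollary}

Corollary~\ref{cor-star} was known for three vertices, and for four vertices whose common neighbor has degree 4; see \cite{DL8,LLS}.

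Several of our tools are borrowed. Following face lengths through the collapse of a 4-face is a method of \cite{DKT4,BDKLY}. The obstruction in Theorem~\ref{thm-five} is a winding number obstruction in the spirit of Youngs~\cite{Yo}. The pentagram reduction comes from proofs of Gr\"otzsch's Theorem, and we follow~\cite{DKT}. Vertices with monochromatic neighborhoods were used to find large independent sets in \cite{DM,DSV}.

We prove the results in Section~\ref{sec-proofs} and give the extremal examples in Section~\ref{sec-tight}.

\section{Proofs}\label{sec-proofs}

We start with the known results that we need. A graph $G$ with a proper subgraph $C$ is \emph{$C$-critical} if for every proper subgraph $G'\supseteq C$ of $G$, some coloring of $C$ extends to $G'$ but not to $G$.

\begin{theorem}[\cite{Ak}]\label{thm-three}
Planar graphs with at most three triangles are 3-colorable.
\end{theorem}

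\begin{theorem}\label{thm-face}
Let the outer face of a plane graph $G$ be bounded by a cycle $C$.
\begin{itemize}
\item[(a)] {\rm(\cite{Gr}, see \cite{BKLY})} If $G$ is triangle-free and $|C|\le5$, then every coloring of $C$ extends to $G$.
\item[(b)] {\rm(\cite{GT,ABG}, see \cite{DL8})} If $G$ is triangle-free and $C$-critical and $|C|\in\{6,7\}$, then $|C|-6$ inner faces have length 5 and the others have length 4.
\item[(c)] {\rm(\cite{Ak}, see \cite{DL1})} If $G$ has exactly one triangle, $|C|\in\{4,5\}$, and some coloring of $C$ does not extend to $G$, then $|C|=5$ and the triangle shares an edge with $C$.
\end{itemize}
\end{theorem}

Let $\tau(F)$ be the maximum number of vertex-disjoint triangles in $F$.

\begin{theorem}[Moore and Smith-Roberge~\cite{MS}]\label{thm-ms}
If $F$ is 4-critical and $\rho(F)-\tau(F)\ge-1$, then $F$ is 4-Ore, or $F=W_5$, or $F$ is nonplanar and $\tau(F)=2$.
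\end{theorem}

In \cite{MS} the last outcome is more precise: $\tau(F)=2$ and $F$ arises from a graph $T_8$ by Ore compositions with 4-Ore graphs. Here $T_8$ consists of $K_{1,1,3}$ and a triangle matched to its three 2-vertices. Such an $F$ is nonplanar, since $T_8$ has a $K_{3,3}$ minor and an Ore composition of two 4-critical graphs contains both as minors.

When we identify vertices, we keep one edge from each parallel class, and weights are added. Two nonadjacent vertices on a common face form a \emph{foldable pair} if identifying them does not increase the number of triangles.

\begin{lemma}[see \cite{BKLY}]\label{lem-fold}
Let a cycle $v_0v_1v_2v_3$ bound a face of a plane graph with at most one triangle. If neither $v_0,v_2$ nor $v_1,v_3$ is a foldable pair, then up to symmetry there are vertices $x,y,z$ off this face such that $v_0v_1z$ is a triangle and $zxv_3$ and $zyv_2$ are paths.
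\end{lemma}

A \emph{gem} in $F$ is a copy of $K_3$ or $K_4-e$ such that every vertex lying in all triangles of the copy has degree 3 in $F$. These vertices form its \emph{core}. Statements like the next one appear in~\cite{GLP}; we include the short proof.

\begin{lemma}\label{lem-gem}
Let $F$ be a 4-Ore graph.
\begin{itemize}
\item[(a)] Every vertex of $F$ is avoided by some gem.
\item[(b)] For every edge $xy$, some gem does not use $xy$ and has neither $x$ nor $y$ in its core.
\item[(c)] If $F\ne K_4$, then every triangle is vertex-disjoint from some gem.
\end{itemize}
\end{lemma}

\begin{proof}
This is clear for $K_4$. Let $F$ be composed of $F_1$ and $F_2$ at $pq$ and $r$. By induction, (b) applied to $pq$ gives a gem $J_1$ of $F_1$, and (a) applied to $r$ gives a gem $J_2$ of $F_2$. Both are gems of $F$. If the given vertex, edge or triangle lies in $F_1$, take $J_2$. Otherwise $J_1$ works, unless we are given a triangle containing one of $p,q$, say $p$. This triangle corresponds to a triangle of $F_2$ through $r$. If $F_2\ne K_4$, apply (c) to $F_2$. If $F_2=K_4$, then $q$ has the same degree in $F$ as in $F_1$, and we take a gem of $F_1$ avoiding $p$.
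\end{proof}

We now turn to degree five. An \emph{$S$-coloring} is a coloring in which no vertex of $S$ has color $0$.

\begin{lemma}\label{lem-structure}
Let $G$ be a triangle-free plane graph and let $S\subseteq V(G)$ with $|S|\le5$. Suppose that $G$ has no $S$-coloring but all its proper subgraphs have one. Then $|S|=5$, two faces of $G$ are bounded by 5-cycles, and all others by 4-cycles.
\end{lemma}

\begin{proof}
We work in the sphere and use induction on $|V(G)|$. By Theorem~\ref{thm-four}, $|S|=5$. The graph $G$ is connected, vertices in $S$ have degree at least 2, and the others have degree at least 3. Minimality and Theorem~\ref{thm-face}(a),(b) give the following.
\begin{itemize}
\item[$(*)$] If a cycle $C$ of length at most 7 bounds an open disk disjoint from $S$, then either the disk is a face, or $|C|\ge6$ and the disk is divided into 4-faces and $|C|-6$ faces of length 5.
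\end{itemize}

Suppose that $G$ has no 4-face. Then $\rho(G)\ge10$ by Euler's formula. Adding a vertex $v$ adjacent to $S$ gives a 4-critical graph $H$ with $\rho(H)\ge0$ and $\tau(H)\le1$. By Lemma~\ref{lem-gem}(a), $H$ is not 4-Ore. So $H=W_5$ by Theorem~\ref{thm-ms}, and $G$ is a 5-cycle.

Now let $v_0v_1v_2v_3$ be a 4-face. By Lemma~\ref{lem-fold} it has a foldable pair, say $v_0,v_2$. We choose this pair disjoint from $S$ if possible. Collapse the face onto a path $v_1zv_3$, and let $G'$ and $S'$ be the images of $G$ and $S$. Since $G'$ has no $S'$-coloring, it has a minimal subgraph $Q'$ without one. By induction $Q'$ contains five vertices of $S'$, hence all of $S'$, and its faces are as in the statement. They can have no chords, so $Q'$ is induced in $G'$. Also $z\in V(Q')$, by the minimality of $G$.

CASE 1: $v_1$ and $v_3$ do not lie inside the same face of $Q'$. Let $Q\subseteq G$ consist of the cycle $v_0v_1v_2v_3$ and the edges corresponding to those of $Q'$. Then $S\subseteq V(Q)$. Apart from $v_0v_1v_2v_3$, the faces of $Q$ correspond to those of $Q'$ and are bounded by cycles. A face keeps its length unless some $v_i$ with $i\in\{1,3\}$ lies inside it, in which case $z$ is replaced on its boundary by the path $v_0v_iv_2$. Such a $v_i$ is not in $S$, so it has a third edge in $G$, and the enlarged face is not a face of $G$. Applying $(*)$ to every face of $Q$ finishes this case.

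CASE 2: $v_1$ and $v_3$ lie inside one face $g$ of $Q'$, with boundary $C$. Then all edges of $Q'$ at $z$ come from one of $v_0,v_2$, say $v_2$. So we may regard $Q'$ as a proper subgraph of $G$, with $v_2$ on $C$ and $v_0,v_1,v_3$ inside $g$. It has an $S$-coloring $\psi$ but no $S'$-coloring. Hence $v_0\in S$, and the other four vertices of $S$ are in $Q'$. By $(*)$, the faces of $Q'$ other than $g$ are faces of $G$.

By our choice, the pair $v_1,v_3$ is not foldable, so there is a path $v_1abv_3$. Any such path lies in the closure of $g$, and by $(*)$ it bounds a face together with $v_0$. Thus the path is unique and $v_0$ has degree 2. In the part of $G$ in the closure of $g$, delete $v_0$ and identify $v_1$ with $v_3$. The resulting graph has exactly one triangle. The restriction of $\psi$ to $C$ does not extend to it, since an extension would leave a nonzero color for $v_0$. By Theorem~\ref{thm-face}(c), $|C|=5$ and $ab\in E(C)$. Neither $a$ nor $b$ is adjacent to $v_2$, so $C=v_2cabc'$. By $(*)$, the cycles $v_2cav_1$ and $v_2c'bv_3$ bound faces. Hence $g$ is divided into three 4-faces and one 5-face.
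\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-five}]
Let $S=N(v)$. Suppose that $Q$ satisfies (i) and (ii) and has an $S$-coloring $\varphi$. For an edge traversed from $x$ to $y$, let $\delta(xy)\in\{1,-1\}$ be congruent to $\varphi(y)-\varphi(x)$ modulo 3. The sum of $\delta$ is $0$ around a 4-cycle and $\pm3$ around a 5-cycle. By parity, both cycles in (ii) separate $f_1$ from $f_2$, so each has the same sum as the boundary of $f_1$. Hence the closed walk $a_0\dots a_4b_0\dots b_4$ has sum $\pm6$. But every second vertex of this walk is in $S$, and a walk of length two from $x\in S$ to $y\in S$ has sum $2(\varphi(x)-\varphi(y))$. So the total is $0$, a contradiction.

Conversely, let $Q$ be a minimal subgraph of $G$ with no $S$-coloring. It satisfies (i) by Lemma~\ref{lem-structure}. Fix a path from $f_1$ to $f_2$ in the dual of $Q$, and let $\theta$ count the signed crossings of a walk with it. A cycle separating $f_1$ from $f_2$ is odd and has $\theta=\pm1$, according to its direction. Any other cycle is even and has $\theta=0$. Therefore a closed walk of length $L$ with $\theta=t$ satisfies
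\begin{equation}\label{eq-walk}
L\ge5|t|\qquad\text{and}\qquad L\equiv t\pmod 2.
\end{equation}

Define a digraph on the pairs $(x,c)\in V(Q)\times\mathbb Z_3$ with $c\ne0$ whenever $x\in S$. For each neighbor $y$ of $x$, one arc leaves $(x,c)$. If $y\in S$ and $c=2$, it goes to $(y,1)$, costs $-1-3\theta(xy)$, and is called \emph{falling}. Otherwise it goes to $(y,c+1)$ and costs $1-3\theta(xy)$. Modulo 3, the cost of an arc is the change in the second coordinate.

Suppose that no directed cycle has negative cost. Fix a pair $(x_0,c_0)$, and let $h(y)$ be the least cost of a directed walk from it to a pair with first coordinate $y$. For each edge $xy$ we have $h(y)\le h(x)+1-3\theta(xy)$, and the same with $x,y$ exchanged. Thus $|h(y)-h(x)+3\theta(xy)|\le1$. This number is odd by \eqref{eq-walk}, so it equals 1. Hence $c_0+h$ modulo 3 is an $S$-coloring of $Q$, a contradiction.

So some directed cycle has negative cost. Let it have $L$ arcs, $k$ of them falling, and let its projection to $Q$ have $\theta=t$. Its cost $L-2k-3t$ is even and divisible by 3, hence at most $-6$. The falling arcs end at distinct vertices of $S$ and no two are consecutive, so $k\le5$ and $L\ge2k$. It follows that $t\ge2$ and
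\[5t\le L\le 2k+3t-6\le 3t+4.\]
Thus $t=2$, $L=10$ and $k=5$, and the closed walk visits the five vertices of $S$ at alternate positions. Since $t=2$, it repeats a vertex and splits there into two closed walks. By \eqref{eq-walk}, both have length 5 and $\theta=1$, so they are 5-cycles with the same direction. They give (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-star}]
Join a new vertex $v$ to the four vertices and to their common neighbor $u$. In Theorem~\ref{thm-five}(ii), each vertex of $N(v)$ has a common neighbor in $Q$ with another vertex of $N(v)$, and so is not adjacent to it. This fails for $u$, so the new graph has a coloring. The four vertices all get the color missing from $u$ and $v$.
\end{proof}

We next prepare the proof of Theorem~\ref{thm-weight}. A vertex is \emph{free} in a coloring if all its neighbors have the same color. A \emph{Kempe chain} is a component of the subgraph induced by two color classes. For a cycle $C$ in a plane graph, $D(C)$ is the subgraph drawn in the closed disk bounded by $C$, and \emph{inside $C$} refers to the open disk.

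Let $v_1\dots v_5$ be a facial 5-cycle in which $v_1,\dots,v_4$ have degree 3. Let $x_i$ be the third neighbor of $v_i$ for $i\le4$, and put $U=\{v_1,\dots,v_5,x_1,\dots,x_4\}$. We call this configuration a \emph{pentagram} if
\begin{itemize}
\item[(P1)] the vertices of $U$ have degree at least 3 and lie in no triangle, and
\item[(P2)] all faces at $v_1,\dots,v_4$ are bounded by 5-cycles, and no other cycle of length at most 6 meets $\{v_1,\dots,v_4\}$ and has at most two vertices outside $U$.
\end{itemize}
It is \emph{inside} a cycle if $U$ is.

\begin{lemma}\label{lem-unavoid}
Let $G$ be a plane graph with at most one triangle and no foldable pair. Let $C$ be an induced cycle of length $\ell\le6$ with a vertex inside, such that all other cycles of $D(C)$ have length at least 5. Then there is a vertex of degree at most 2 or a pentagram inside $C$.
\end{lemma}

\begin{proof}
We may assume that no other induced cycle of length at most 6 in $D(C)$ has a vertex inside, and that all vertices inside $C$ have degree at least 3. Give each vertex $u$ inside $C$ the charge $10-3d(u)-3d_C(u)$, where $d_C(u)$ counts its neighbors on $C$. Give each inner face $f$ of $D(C)$ the charge $10-2|f|$, and note that $|f|\ge5$. By Euler's formula the total charge is at least $10-2\ell$, which is at least $-\ell/3$.

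Each vertex $u$ now divides its charge equally among its $d(u)$ corners. Call $u$ \emph{good} if $d(u)=3$ and $d_C(u)=0$. A good vertex sends $1/3$ to each corner, and any other vertex sends at most $-1/2$. Moreover, a corner with $i$ edges leading to $C$ gets at most $1/3-i$. Suppose that $f$ has $c$ corners on $C$ and that its boundary traverses edges between $C$ and the inside $j$ times. Its final charge is at most
\[10-2|f|+\frac{|f|-c}3-j=10-\frac{5|f|}3-j-\frac c3.\]
If $c>0$, then either $j\ge2$, or the boundary of $f$ contains $C$ and another component, so that $|f|\ge8$. In both cases the charge is less than $-c/3$. So the faces meeting $C$ have total charge less than $-\ell/3$, and some face disjoint from $C$ has positive charge. It is a 5-face with four good vertices $v_1,\dots,v_4$. The set $U$ lies inside $C$, and (P1) holds.

Let $K$ be a cycle of length at most 6 with at most two vertices outside $U$. All its vertices lie in $D(C)$, and at most two lie on $C$. Since $C$ is induced, $G[V(K)]$ is a subgraph of $D(C)$ of girth at least 5. Hence $K$ is induced, and by the choice of $C$ it bounds a face.

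Finally, consider a corner $av_ib$ with $i\le4$. As $a,b$ is not a foldable pair, a path of length 3 joins $a$ and $b$. With $v_i$ it forms a 5-cycle, which bounds a face by the previous paragraph. Since $d(v_i)=3$, this is the face at the given corner. Thus (P2) holds.
\end{proof}

For a pentagram in $G$, let $G'$ be the plane graph obtained from $G-\{v_1,\dots,v_4\}$ by identifying $x_2,v_5$ to a vertex $A$ and $x_3,x_4$ to a vertex $B$. Let $G''$ be obtained by also identifying $x_1$ with $A$.

\begin{lemma}\label{lem-reduce}
The graph $G'$ has no new triangle, and each of its colorings extends to $G$. The graph $G''$ has exactly one new triangle $Apq$. It bounds a face, and $p,q\notin U$.
\end{lemma}

\begin{proof}
By (P2), the vertices $x_1,\dots,x_4,v_5$ are distinct. An edge between two of them would close a cycle of length at most 4, or a facial 5-cycle using two consecutive edges of $v_1\dots v_5$. The former is excluded by (P2), and the latter because the vertex between these edges has degree at least 3. So the five vertices are independent. By (P2), no path of length 3 in $G-\{v_1,\dots,v_4\}$ joins $x_1$ to $x_2$, or $x_2$ to $v_5$, or $x_3$ to $x_4$. The only such path from $x_1$ to $v_5$ lies on the face $v_1x_1pqv_5$. This proves the claims on triangles.

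Take a coloring of $G'$. Color $v_1$ and then $v_2$ greedily. If $A$ and $B$ have the same color, continue greedily with $v_3$ and $v_4$. Otherwise give $v_3$ the color of $A$, and $v_4$ the color missing from $A$ and $B$.
\end{proof}

\begin{lemma}\label{lem-chain}
Let a plane graph with at most one triangle contain a pentagram, and let $i\in\{1,2,3\}$. Then $\{v_i,v_{i+1}\}$ is a Kempe chain in some coloring.
\end{lemma}

\begin{proof}
By (P2), the four other neighbors of $v_i$ and $v_{i+1}$ are distinct and independent. Delete $v_i,v_{i+1}$ and identify these four. By (P2), a new triangle can only come from the two faces that contain exactly one of $v_i,v_{i+1}$. So Theorem~\ref{thm-three} gives a coloring. Give $v_i$ and $v_{i+1}$ the two colors not used on the new vertex.
\end{proof}

The next lemma says that in a graph with one triangle, only the triangle itself is balanced in all colorings. Let $\omega=e^{2\pi i/3}$. For real weights $w$, the three classes of a coloring $\varphi$ have equal weight exactly when
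\begin{equation}\label{eq-balance}
\sum_u w(u)\,\omega^{\varphi(u)}=0.
\end{equation}

\begin{lemma}\label{lem-balance}
Let $G$ be a plane graph with exactly one triangle $T$, and let $T$ bound a face. If $w:V(G)\to\mathbb R$ satisfies \eqref{eq-balance} for all colorings, then $w$ is zero outside $T$, and hence constant on $T$.
\end{lemma}

\begin{proof}
Let $T$ bound the outer face. We first show that two nonadjacent vertices $a,b$ on a common face have different colors in some coloring and the same color in another. Draw the edge $ab$ in that face. Mark a point on each side of this edge, and a third point in the outer face. In $G+ab$, and in the graph obtained by contracting $ab$, every triangle has a marked point on each side. A 4-critical subgraph has no separating triangle, so each of its triangles bounds a face containing a marked point. It thus has at most three triangles, contrary to Theorem~\ref{thm-three}. So both graphs have colorings.

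We now use induction on $|V(G)|$, and assume $G\ne T$.

CASE 1: A vertex $u\notin V(T)$ has degree at most 2. By the first paragraph, $u$ is free in some coloring. Recoloring it shows that $w(u)=0$. Every coloring of $G-u$ extends to $G$, so induction applies to $G-u$.

CASE 2: There is a foldable pair $a,b$. Apply induction to the graph in which they are identified. After subtracting a constant from $w$ on $T$, we find that $w(a)=-w(b)$ and all other weights are zero. A coloring in which $a$ and $b$ differ gives $w(a)=w(b)=0$.

CASE 3: Neither case applies. We look for a cycle $C$ as in Lemma~\ref{lem-unavoid}. Every facial 4-cycle $v_0v_1v_2v_3$ comes with vertices $x,y,z$ as in Lemma~\ref{lem-fold}, where $T=v_0v_1z$.

Suppose that some 4-cycle has a vertex inside, and let $C$ be an innermost one. It is induced and $D(C)$ has no triangle. Any other 4-cycle of $D(C)$ bounds a face $v_0v_1v_2v_3$, with $v_0v_1\in E(C)$ and $z$ outside $C$. If $v_3$ were inside $C$, then $x$ would be on $C$ and would form a second triangle with $z$ and one of $v_0,v_1$. So $v_3$, and likewise $v_2$, is on $C$, a contradiction. Hence $C$ is as required.

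Suppose instead that no 4-cycle has a vertex inside. If there is a 4-cycle $v_0v_1v_2v_3$, then it bounds a face, and so do $zv_0v_3x$ and $zv_1v_2y$. Thus the only neighbors of $v_1$ are $z,v_0,v_2$. Lemma~\ref{lem-fold} applied to $zv_0v_3x$ shows that $v_2$ is adjacent to $x$, and $xv_2v_3$ is a second triangle. Hence $G$ has no 4-cycle, and we take $C=T$.

By Lemma~\ref{lem-unavoid}, $G$ has a pentagram. Exchanging the colors on the chains from Lemma~\ref{lem-chain} shows that its vertices $v_1,\dots,v_4$ have a common weight $\alpha$. When a coloring of $G'$ is extended to $G$, the triples $v_1,v_2,A$ and $v_3,v_4,B$ each use all three colors. So the inherited weights on $G'$, decreased by $\alpha$ at $A$ and at $B$, satisfy \eqref{eq-balance}. By induction, $w$ is constant on $T$ and zero outside $V(T)\cup U$, and
\[w(x_1)=0,\qquad w(x_2)+w(v_5)=w(x_3)+w(x_4)=\alpha.\]
By symmetry, $w(x_4)=0$ and $w(x_1)+w(x_2)=\alpha$. Hence $w(x_2)=w(x_3)=\alpha$ and $w(v_5)=0$. By Lemma~\ref{lem-chain}, some coloring gives $v_1,v_4,x_2,x_3$ the color $0$. For it, \eqref{eq-balance} reads $\alpha(4+\omega+\omega^2)=0$, so $\alpha=0$.
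\end{proof}

Let $G$ be a triangle-free plane graph with no facial 4-cycle. A \emph{cell} is a subgraph $D=D(C)$, where $C$ is innermost among the cycles of length at most 5 that have a vertex inside. Every cycle of length at most 5 in $D$ other than $C$ bounds a 5-face.

\begin{lemma}\label{lem-cell}
Let $D=D(C)$ be a cell of $G$.
\begin{itemize}
\item[(a)] If $R\subseteq V(D)$ and $|R|\ge6$, then $\rho(D[R])\ge|C|+5$, with equality only if $R=V(D)$.
\item[(b)] For a pentagram inside $C$ and $i\in\{1,2,3\}$, both $v_i$ and $v_{i+1}$ are free in some coloring of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $D[R]$ is a forest, its potential is at least 15. Otherwise let it have $\kappa$ components. Euler's formula gives $\rho(D[R])=5(1+\kappa)+\sum_f(|f|-5)$, and only a face bounded by $C$ can be shorter than 5. This proves the inequality. In the case of equality, $D[R]$ is connected and all its faces are bounded by cycles of length at most 5. The outer cycle has a vertex inside, so it is $C$. The inner faces are then faces of $D$.

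(b) Let $a_1,a_2$ be the other neighbors of $v_i$, and $b_1,b_2$ those of $v_{i+1}$. In $D$, contract the path $a_1v_ia_2$ to a vertex $Y$ and the path $b_1v_{i+1}b_2$ to a vertex $Z$. Suppose that the resulting plane graph $D^*$ has a coloring. Give $a_1,a_2,v_{i+1}$ the color of $Y$ and $b_1,b_2,v_i$ the color of $Z$. This coloring of $D$ extends to $G$ by Theorem~\ref{thm-face}(a), and we are done.

Otherwise $D^*$ has a 4-critical subgraph $F$. By (P2), the only triangles of $D^*$ come from the four faces at $v_i$ and $v_{i+1}$. By Theorem~\ref{thm-three}, $F$ contains all four. On these faces $a_1$ has two distinct neighbors other than $v_i$, since $d(a_1)\ge3$. So does $a_2$, and by (P2) they have none in common. Hence $d_F(Y)\ge4$.

Undoing the contractions adds four vertices and at least four edges to $F$. So (a) gives $\rho(F)+8\ge9$. Since $F$ is planar, $\tau(F)\le2$ and $\rho(W_5)=0$, Theorem~\ref{thm-ms} shows that $F$ is 4-Ore. By Lemma~\ref{lem-gem}(a), some gem avoids $Z$. All its triangles contain $Y$, so $d_F(Y)=3$, a contradiction.
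\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weight}]
If $W\equiv2\pmod3$, the lightest class of any coloring will do. If $W\equiv0\pmod3$, we may increase one weight by 1. So let $W=3m+1$ with $m\ge1$, and let a plane graph $G$ with weights $w$ be a counterexample with the fewest vertices. In every coloring the classes have weights $m,m,m+1$. Call the last color \emph{heavy}, and call a vertex \emph{positive} if its weight is positive.

Suppose that a Kempe chain has exactly one positive vertex $s$. Exchanging its colors shows that $w(s)=1$, and that $s$ has the heavy color both before and after the exchange. In particular, the exchange changes the heavy color. This gives two facts.
\begin{itemize}
\item[(A)] No two Kempe chains for the same pair of colors have exactly one positive vertex each.
\item[(B)] No coloring has two free positive vertices.
\end{itemize}
For (B), note that both vertices would have the heavy color. They would be nonadjacent, and the second would stay free after the first is recolored.

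By minimality, $G$ has no foldable pair. Hence $G$ is connected, has minimum degree at least 2, and by Lemma~\ref{lem-fold} has no 4-face. For the same reason, every vertex lies on a 5-cycle. Every 2-vertex is positive, since otherwise it could be deleted. By Theorem~\ref{thm-four}, any path on at most four vertices is 2-colored in some coloring. Thus every 2-vertex is free in some coloring, and by (B) no two 2-vertices are adjacent. In particular, $G$ is not a 5-cycle.

Let $D=D(C)$ be any cell, for any choice of the outer face, and put $\ell=|C|$.

\medskip
\noindent\emph{Claim 1. There is no pentagram inside $C$.}

Suppose there is one. By (B) and Lemma~\ref{lem-cell}(b), no two consecutive vertices of the path $v_1v_2v_3v_4$ are positive.

CASE 1: None of $v_1,\dots,v_4$ is positive. By Lemma~\ref{lem-reduce}, $G'$ is a smaller counterexample.

CASE 2: Two of them are positive. By symmetry, these are $v_4$ and one of $v_1,v_2$. Delete $v_1,v_2,v_4$, identify $x_1$ with $x_2$, and join a new vertex to the identified vertex and to $v_3,x_4,v_5$. This graph is planar. It is triangle-free by (P2) and the independence of $x_1,\dots,x_4,v_5$. By Corollary~\ref{cor-star}, it has a coloring in which $x_1,x_2,v_3,x_4,v_5$ have color $0$. Color $v_1,v_2,v_4$ with $1,2,1$. The chains $\{v_1,v_2\}$ and $\{v_4\}$ contradict (A).

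CASE 3: Exactly one of them, $s$, is positive. By symmetry $s\in\{v_1,v_2\}$. Take any coloring of $G''$, and name the colors so that $A$ has color $0$. If $B$ has color $0$, color $v_1,\dots,v_4$ with $1,2,1,2$. Otherwise color $v_1,v_2,v_3$ with $1,2,0$, and give $v_4$ the color missing from $A$ and $B$. In both cases we obtain a coloring of $G$ in which $s$ is the only positive vertex of a Kempe chain. So $w(s)=1$, the vertex $s$ has the heavy color, and each class in $G''$ has weight $m$.

By Lemmas~\ref{lem-reduce} and~\ref{lem-balance}, each vertex of the triangle $Apq$ has weight $m$. Let $t\in\{x_1,x_2,v_5\}$ be positive. By Theorem~\ref{thm-four}, some coloring of $G$ avoids the color $0$ on $s,t,p,q$. These vertices have total weight at least $2m+2$, so the class $0$ has weight at most $m-1$. This contradiction proves Claim~1.

\medskip
\noindent\emph{Claim 2. Every coloring $\psi$ of $C$ extends to a coloring of $D$ in which some 2-vertex inside $C$ is free.}

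A vertex inside $C$ has at most one neighbor on $C$, since otherwise $D$ has two cycles other than $C$ of total length $\ell+4\le9$. By Lemma~\ref{lem-unavoid} and Claim~1, there is a 2-vertex $u$ inside $C$. Call it \emph{bad} if it lies on a path $cunc'$ with $c,c'\in V(C)$ and $\psi(c)=\psi(c')$.

Suppose that $u$ is bad. Then $c$ and $c'$ have a common neighbor $y$ on $C$, and $cunc'y$ bounds a face. So $y$ has degree 2 in $D$, while $c$ and $c'$ have larger degrees. Replacing $y$ in $C$ by $u,n$ gives an induced cycle $C'$ of length $\ell+1$. A third neighbor of $n$ lies inside $C'$, so $\ell=5$. By Lemma~\ref{lem-unavoid} and Claim~1, some 2-vertex lies inside $C'$. If it were bad, it would give a second vertex $y'\ne y$ of $C$ with degree 2 in $D$ and with equally colored neighbors. In a colored 5-cycle the two vertices with equally colored neighbors are adjacent, so $y'\in\{c,c'\}$, which is impossible.

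We may therefore assume that $u$ is not bad. Let $n_1,n_2$ be its neighbors. In $D-u$, identify each color class of $\psi$ to one vertex, and add an edge if necessary so that these vertices form a clique $\Delta$. Then identify the images of $n_1$ and $n_2$ to a vertex $X$, which may belong to $\Delta$. No loop arises, since $u$ is not bad. A coloring of this graph proves the claim after a permutation of the colors. So suppose that it has a 4-critical subgraph $F$. By Theorem~\ref{thm-face}(a), $X\in V(F)$.

Put $k=|V(F)\cap\Delta|$. If $k\ge2$, let $P=C$. If $k\le1$, at most two vertices of $C$ are mapped into $F$. Then let $P$ be the subgraph of $C$ induced by these vertices and, if there are two, their common neighbors on $C$. We have $\rho(K_k)=0,5,7,6$ for $k=0,1,2,3$. Also $\rho(C)=2\ell$, and a path on three vertices has potential 9. Hence $\rho(P)-\rho(K_k)\le\ell-1$, with equality only if $k\in\{1,3\}$.

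Let $R$ consist of $u$, the vertices of $P$, and all vertices mapped into $F$. Then $|R|=|V(F)|-k+|V(P)|+2\ge6$. The graph $D[R]$ contains the edges of $P$, the two edges at $u$, and a preimage of each edge of $F$ not within $\Delta$. By Lemma~\ref{lem-cell}(a) and Theorem~\ref{thm-ky},
\[\ell+5\le\rho(D[R])\le\rho(F)+\rho(P)-\rho(K_k)+4\le\ell+5.\]
So equality holds throughout. Thus $F$ is 4-Ore, $k\in\{1,3\}$, $R=V(D)$, and the edges just listed are all the edges of $D$.

We show that $X\notin\Delta$ and $d_F(X)=3$. If $F=K_4$ and $k=3$, then the vertex of $F$ outside $\Delta$ is $X$, because any other vertex outside $\Delta$ has at most two neighbors in $\Delta$. Otherwise Lemma~\ref{lem-gem}(a) or (c) gives a gem disjoint from $\Delta$. All its triangles contain $X$, so $X$ is in its core.

Now $n_1$ and $n_2$ lie inside $C$, and the edge count gives $d(n_1)+d(n_2)-2=d_F(X)=3$. So one of them is a 2-vertex adjacent to $u$. This contradiction proves Claim~2.

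\medskip
Every 5-cycle of $G$ has a vertex on at least one side, so for a suitable outer face its disk contains a cell. By Claim~2, $G$ has a 2-vertex $u'$. Take a 5-cycle through $u'$ and a cell $D(C)$ in its disk. Neither $u'$ nor its neighbors lie inside $C$. Start with a coloring in which $u'$ is free, and recolor the inside of $C$ by Claim~2. Two 2-vertices are now free, contrary to (B).
\end{proof}

\section{Tightness}\label{sec-tight}

Theorems~\ref{thm-main} and~\ref{thm-weight} cannot be improved for any $d$ or $W$. For each $k\ge0$ there is a triangle-free planar graph $G$ with $3k+2$ vertices and independence number $k+1$; see \cite{ST,DMMP}. Join $v$ to all vertices of $G$, and suppose that deleting some $j$ edges leaves a 3-colorable graph. Remove from $G$ one end of each deleted edge. What remains of $G$ is bipartite, so $3k+2-j\le2(k+1)$ and $j\ge k$. This settles $d=3k+2$. Adding one or two pendant edges at $v$ settles $d=3k+3$ and $d=3k+4$.

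Corollary~\ref{cor-five} fails if $v$ may lie in two triangles. Take 5-cycles $a_0\dots a_4$ and $b_0\dots b_4$ sharing only $a_0=b_0$, and add the path $b_1a_2b_3a_4$. This is a triangle-free plane graph whose faces are bounded by the two 5-cycles and by four 4-cycles. Joining $v$ to $a_0,a_1,a_3,b_2,b_4$ creates exactly two triangles, and by Theorem~\ref{thm-five} the result is not 3-colorable.

Corollary~\ref{cor-five} also fails for degree 6, even if $H$ has no triangle at all. Take the wheel with center $z$ and rim $xp_1q_1yq_2p_2$, and draw the edges $xq_1$, $xy$, $yp_2$ outside the rim. Subdivide each of
\[zx,\quad zy,\quad p_1q_1,\quad p_2q_2,\quad xq_1,\quad yp_2\]
once, and join $v$ to the six new vertices. The resulting graph $H$ is triangle-free and has 14 vertices, and $H-v$ is planar.

Suppose that $\varphi$ is a coloring of $H$ with $\varphi(v)=0$. No subdivided edge has its ends colored $1$ and $2$. If $\varphi(z)=0$, then $\varphi(p_i)=\varphi(q_i)\ne0$ for $i=1,2$. This forces $\varphi(x)=\varphi(y)=0$, although $xy$ is an edge. So we may assume that $\varphi(z)=1$. Then $\{\varphi(x),\varphi(y)\}=\{0,1\}$, and by symmetry $\varphi(x)=0$ and $\varphi(y)=1$. Now $\varphi(p_2)=2$, and the subdivided edge $yp_2$ gives a contradiction.

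\end{document}
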